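\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\capa}{\operatorname{cap}_{d-4}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The length exponent of geodesics in high-dimensional critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First-passage percolation on $\Z^d$ is called critical when each edge has weight zero with probability $p_c$. Kesten asked how long geodesics are in this case. In the plane their length is known to be superlinear, but the exponent has not been computed. We show that the exponent is $2$ when $d\ge 11$. For every critical distribution and every $s<2$, all geodesics from $0$ to $x$ have more than $|x|^s$ edges, except with stretched exponentially small probability. The shortest geodesic from $0$ to the boundary of a box of radius $n$ has $n^2$ edges up to logarithmic factors. No moment or regularity assumption is made. For Bernoulli weights, we also show that the shortest geodesic from $0$ to $x$ has $|x|^{2+o(1)}$ edges. The proofs use capacity estimates to control slightly supercritical percolation near its correlation length.
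\end{abstract}

\section{Introduction}

\subsection{Main results}

In first-passage percolation (FPP), introduced by Hammersley and Welsh \cite{HW}, the nearest-neighbor edges of $\Z^d$ carry i.i.d.\ weights $t_e\ge0$ with distribution function $F$. The passage time $T(\pi)$ of a path is the sum of its weights, and $T(x,y)$ is the infimum of $T(\pi)$ over paths from $x$ to $y$. A self-avoiding path attaining the infimum is a geodesic. We write $N_{x,y}$ for the least number of edges in a geodesic from $x$ to $y$, with $N_{x,y}=\infty$ if there is none. Throughout, $|x|=\|x\|_\infty$, $B(x,r)=\{y:|y-x|\le r\}$ and $B(r)=B(0,r)$.

Let $p_c$ be the threshold for bond percolation on $\Z^d$. When $F(0)\ne p_c$, the length $N_{0,x}$ grows linearly in $|x|$; see \cite{ADH,Zhang} for precise statements. We are concerned with the critical case
\begin{equation}\label{eq:crit}
F(0^-)=0\quad\text{and}\quad F(0)=p_c.
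\end{equation}
Here a geodesic can travel for free in large critical clusters. Kesten \cite[Section~9.24]{Kesten} asked whether this makes its length superlinear. The quantitative form of his problem is the following.

\begin{question}\label{q}
Under \eqref{eq:crit}, for which $s$ is it true that a.s.\ only finitely many $x$ satisfy $N_{0,x}\le|x|^s$?
\end{question}

For $d=2$, Damron and Tang \cite{DT} proved that some $s>1$ has this property, building on Aizenman and Burchard \cite{AB}. Bates, Harper, Shen and Sorensen \cite{BHSS} gave an upper bound in terms of the three-arm probability, under conditions on $F$. The optimal planar exponent is unknown, even for shortest paths inside critical clusters, where its existence on the triangular lattice was shown only recently \cite{DMMY}. All of these works depend on planarity.

We find the optimal exponent in high dimensions.

\begin{thm}\label{thm:main}
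Let $d\ge11$. There is $C=C(d)$ such that for every $F$ satisfying \eqref{eq:crit}, every $n\ge3$ and every $\lambda\ge\log n$, the following hold with probability at least $1-Ce^{-\lambda}$, simultaneously for all $x,y\in B(n)$.
\begin{enumerate}
\item Every geodesic from $x$ to $y$ has at least $\lambda^{-C}|x-y|^2$ edges.
\item If some geodesic from $x$ to $y$ has diameter $r\le2n$, then $N_{x,y}\le\lambda^Cr^2$.
\end{enumerate}
\end{thm}

Let $N_n$ be the least number of edges in a path of minimal passage time from $0$ to $\{y:|y|=n\}$. Such a path always exists, since one can minimize inside $B(n)$.

\begin{cor}\label{cor}
Let $d\ge11$ and assume \eqref{eq:crit}.
\begin{enumerate}
\item For each $s<2$ there is $c>0$ such that $\PP(N_{0,x}\le|x|^s)\le c^{-1}\exp(-|x|^c)$ for all $x\neq0$.
\item Almost surely, $n^2(\log n)^{-C}\le N_n\le n^2(\log n)^C$ for all large $n$.
\item Almost surely, $\liminf_{|x|\to\infty}\log N_{0,x}/\log|x|=2$.
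\end{enumerate}
\end{cor}

Thus the property in Question~\ref{q} holds for every $s<2$ and fails for every $s>2$, whatever the critical distribution. For the standard two-valued weights we also identify the exponent for a prescribed endpoint.

\begin{thm}\label{thm:bern}
Let $d\ge11$, $\PP(t_e=0)=p_c$ and $\PP(t_e=1)=1-p_c$. Then $\log N_{0,x}/\log|x|\to2$ in probability as $|x|\to\infty$.
\end{thm}

We make a few remarks. The value $2$ is also the exponent of shortest paths inside high-dimensional critical clusters \cite{KN09,KN11,CHS}. Those results do not control geodesics, which pass from cluster to cluster through edges whose number and weights depend on $F$. To treat every $F$ we need to understand percolation at $p>p_c$ near the correlation length $(p-p_c)^{-1/2}$. The closest work in this regime is that of Gu, Hutchcroft and Li \cite{GHL}, who found the order of the time constant of the chemical distance as $p\downarrow p_c$. Their renormalization avoids local uniqueness, which they expect to set in at a logarithmic factor beyond the correlation length. We have to join prescribed points, and Theorem~\ref{thm:connect} below provides a sprinkled form of local uniqueness at that scale, up to powers of the logarithm. We do not use the results of \cite{GHL}.

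Our results leave the dimensions $3\le d\le10$ open. Also, for general $F$ we do not assume that point-to-point geodesics exist, and we claim no upper bound on $N_{0,x}$ in terms of $|x|$ alone.

\subsection{Notation and tools from percolation}

From now on $d\ge11$, and constants $c,C$ do not depend on $F$. Let $(\omega_e)$ be i.i.d.\ uniform labels on $(0,1)$ and put $t_e=F^{-1}(\omega_e)$, where $F^{-1}(u)=\inf\{t:F(t)\ge u\}$. An edge is $p$-open if $\omega_e\le p$, and $p$-closed otherwise. The $p_c$-open edges are those of weight zero. For $p_c<p<1$ we have $F^{-1}(p)>0$; this number is an upper bound for the weight of a $p$-open edge and a lower bound for the weight of a $p$-closed edge.

Let $K_p(x)$ be the $p$-open cluster of $x$, and let $\cC_p$ be the union of the infinite $p$-clusters. Put
\[
\tau_p(x,y)=\PP(y\in K_p(x)),\qquad \chi_p=\EE|K_p(0)|,\qquad \tau=\tau_{p_c}.
\]
``Off $V$'' means in the graph with the vertices of $V$ deleted. We write $\tau_p^V(x,y)$, $\chi_p^V(x)$ and $\theta_p^V(x)$ for the connection probability, the mean cluster size and the probability of an infinite cluster off $V$. They decrease in $V$, and vanish if $x\in V$. The set $\partial V$ consists of the oriented edges $e=(e^-,e^+)$ with $e^-\in V$ and $e^+\notin V$. An edge touches $V$ if it has an endpoint in $V$. Finally, $\langle x\rangle=\max(|x|,1)$ and $g(x)=\langle x\rangle^{4-d}$.

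Besides the BK inequality and Russo's formula \cite{Grimmett}, we use the following known estimates.
\begin{itemize}
\item (See \cite{Hara,FH}.) The critical two-point function satisfies
\begin{equation}\label{eq:tau}
\tau(x,y)\asymp\langle x-y\rangle^{2-d}.
\end{equation}
\item (See \cite{AN} for the first two and \cite{HMS} for the third.) If $q=p_c-\epsilon$ and $0<\epsilon\le p_c/2$, then
\begin{equation}\label{eq:sub}
\chi_q\asymp\epsilon^{-1},\qquad \PP(|K_q(0)|\ge m)\le Ce^{-c\epsilon^2m},\qquad \tau_q(x,y)\le Ce^{-c\sqrt\epsilon|x-y|}.
\end{equation}
\item (See \cite{BA,H22}.) For $\epsilon\ge0$,
\begin{equation}\label{eq:vol}
\PP(|K_{p_c+\epsilon}(0)|\ge m)\le C(m^{-1/2}+\epsilon).
\end{equation}
\item (See \cite{Aiz,KN11}.) For $r,s\ge1$,
\begin{equation}\label{eq:aiz}
\PP(|K_{p_c}(0)\cap B(r)|\ge sr^4)\le Ce^{-cs}.
\end{equation}
\end{itemize}
The usual convolution estimates applied to \eqref{eq:tau} give $\tau^{*k}(x,y)\le C\langle x-y\rangle^{2k-d}$ for $2k<d$, and
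\begin{equation}\label{eq:three}
\sum_w\tau(x,w)\tau(y,w)\tau(z,w)\le Cg(y-z)\big(\tau(x,y)+\tau(x,z)\big).
\end{equation}
By Russo's formula and BK, $\tau(x,y)-\tau_q(x,y)\le C(p_c-q)g(x-y)$ for $q<p_c$. Hence there is a small $c_1>0$ such that, for $\rho\ge1$,
\begin{equation}\label{eq:tauq}
\tau_q(x,y)\ge c\rho^{2-d}\quad\text{if } q=p_c-c_1\rho^{-2}\text{ and }|x-y|\le8\rho.
\end{equation}

We also need a concentration inequality. Let $\gamma_1,\gamma_2,\dots\in[0,1]$ be adapted to a filtration, and let $\bar\gamma_i$ be the conditional mean of $\gamma_i$ given the past. Then with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{eq:mart}
\sum_{i\le t}\bar\gamma_i\le2\sum_{i\le t}\gamma_i+2\ell\quad\text{and}\quad\sum_{i\le t}\gamma_i\le2\sum_{i\le t}\bar\gamma_i+\ell\qquad\text{for all }t.
\end{equation}
Indeed, $\exp\sum_{i\le t}(\bar\gamma_i/2-\gamma_i)$ and $\exp\sum_{i\le t}(\gamma_i-2\bar\gamma_i)$ are supermartingales.

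All of our estimates involve a large integer $\ell$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-c\ell}$ for all large $\ell$. This allows union bounds over $e^{C\sqrt\ell}$ events. Fix a power of two $\xi_0$ with $\xi_0^{-2}\le p_c/2$. A \emph{scale} is a power of two $\xi\in[\xi_0,e^{\ell^{1/4}}]$, and we put
\[
p_\xi=p_c+\xi^{-2},\qquad q_\xi=p_c-\xi^{-2}.
\]
Our union bounds run over $\Lambda=B(e^{\sqrt\ell})$. Every set to which we apply them lies within distance $e^{C\ell^{1/4}}$ of $B(e^{\ell^{1/3}})$, and so well inside $\Lambda$. We will not repeat this.

\subsection{Sketch of proof and outline of paper}

A $p_\xi$-open path needs $\xi^2$ steps to move a distance much larger than $\xi$. For the lower bound we therefore want to show that a geodesic between points at distance about $\xi$ has few $p_\xi$-closed edges in its middle part. Each of these costs at least $F^{-1}(p_\xi)$, so it is enough to find a competing route whose middle part has few nonzero edges, all of them $p_\xi$-open. Only the monotonicity of $F^{-1}$ enters this comparison, which is why no assumption on $F$ is needed. Near-critical competitors were used in this way in \cite{DLW,DT}, where they were built from circuits. We build them in two steps without circuits.

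In Section~\ref{sec:ball} we show that the FPP ball meets $\cC_{p_\xi}$ before its radius exceeds $\ell^C\xi$. The reason is that an exploration is unlikely to avoid $\cC_{p_\xi}$ once its capacity is much larger than $\xi^4$. On the other hand, $p_\xi$-clusters are so sparse that the capacity of a connected piece is comparable to its volume.

In Section~\ref{sec:connect} we join any two nearby points of $\cC_{p_\xi}$ using only $\ell^4$ nonzero edges, at a slightly larger parameter. The set reachable from each point grows geometrically with the number of nonzero edges allowed, until the two sets are too large to avoid each other.

Section~\ref{sec:proof} combines these estimates to prove Theorem~\ref{thm:main} and Corollary~\ref{cor}. In Section~\ref{sec:bern} we prove Theorem~\ref{thm:bern} by showing that some geodesic has diameter $|x|^{1+o(1)}$.

\section{Ball estimate}\label{sec:ball}

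For a scale $\xi$, define
\[
s_\xi(x)=T(x,\cC_{p_\xi}),\qquad D_\xi(x)=\{y:T(x,y)<s_\xi(x)\}.
\]
The goal of this section is the following.

\begin{thm}\label{thm:ball}
There is $A$ such that w.o.p., for all scales $\xi$ and all $x\in B(e^{\ell^{1/4}})$:
\begin{enumerate}
\item the box $B(x,\ell^A\xi)$ contains $D_\xi(x)$, and contains a vertex $u\in\cC_{p_\xi}$ with $T(x,u)=s_\xi(x)$;
\item every $y\in D_\xi(x)$ is joined to $x$ by a geodesic with at most $\ell^A\xi^2$ edges;
\item if all weights are at most $1$, then $s_\xi(x)\le\ell^A$.
\end{enumerate}
\end{thm}

We bound the capacity of explored sets in Section~\ref{sec:cap}, convert capacity into geometric information in Section~\ref{sec:clusters}, and sum over scales in Section~\ref{sec:sum}.

\subsection{A bound for capacities}\label{sec:cap}

For finite $V$, let $\Capa(V)$ be the largest mass of a measure $\mu$ on $V$ such that $\sum_a\mu(a)\tau(a,x)\le1$ for all $x$. It is increasing in $V$. Taking $\mu$ uniform and using \eqref{eq:tau} gives
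\begin{equation}\label{eq:caplow}
\Capa(V)\ge\frac{|V|}{\sup_x\sum_{a\in V}\tau(a,x)}\ge c|V|^{1-2/d}.
\end{equation}
The second part of the next lemma adapts the argument of Duminil-Copin and Tassion \cite{DCT} to percolation outside an obstacle.

\begin{lem}\label{lem:exit}
For finite $V$ and $q<p_c<p$,
\[
\sum_{e\in\partial V}\chi_q^V(e^+)\ge\chi_q\Capa(V)-|V|,\qquad \sum_{e\in\partial V}\theta_p^V(e^+)\ge\frac{p-p_c}2\Capa(V).
\]
\end{lem}

\begin{proof}
Let $a\in V$. Splitting an open path from $a$ at its last exit from $V$ and using BK, we get
\[
\chi_q\le\sum_{y\in V}\tau(a,y)+\sum_{e\in\partial V}\tau(a,e^-)\chi_q^V(e^+).
\]
Integrating over $a$ against the optimal measure proves the first inequality.

For $z\notin V$, let $\psi(z)=\limsup_{q\uparrow p_c}\chi_q^V(z)/\chi_q\in[0,1]$. Since $\chi_q\to\infty$, the first inequality gives $\sum_{e\in\partial V}\psi(e^+)\ge\Capa(V)$. It remains to prove that $\theta_p^V(z)\ge(p-p_c)\psi(z)/2$.

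For a finite set $S\ni z$ disjoint from $V$, let $\varphi_p(S)$ be the sum, over $e\in\partial S$ with $e^+\notin V$, of the probability that $z$ is $p$-connected to $e^-$ inside $S$. Splitting at the first exit from $S$ gives $\chi_q^V(z)\le|S|+\varphi_p(S)\chi_q$ for $q<p_c\le p$. Thus $\varphi_p(S)\ge\psi(z)$.

Let $f(p)$ be the probability that $z$ is $p$-connected off $V$ to $B(n)^c$, where $n\ge|z|$. Let $\mathcal S$ be the set of vertices of $B(n)\setminus V$ with no such connection. The event $\{\mathcal S=S\}$ is independent of the edges inside $S$, and on this event the edges counted by $\varphi_p(S)$ are pivotal. By Russo's formula,
\[
f'(p)\ge\sum_{S\ni z}\PP(\mathcal S=S)\varphi_p(S)\ge\psi(z)(1-f(p))\qquad\text{for }p\ge p_c.
\]
Hence $f(p)\ge1-e^{-(p-p_c)\psi(z)}\ge(p-p_c)\psi(z)/2$. Now let $n\to\infty$.
\end{proof}

A \emph{growth process} is a sequence of distinct vertices $v_1,v_2,\dots$ in which $v_1$ is fixed, and $v_{t+1}$ is a neighbor of $V_t=\{v_1,\dots,v_t\}$ determined by the labels of the edges touching $V_t$. We use two examples. \emph{Invasion} adds the endpoint of the edge of $\partial V_t$ with least label. \emph{Dijkstra's algorithm} adds the endpoint of the edge minimizing $T(v_1,e^-)+t_e$, with a fixed rule for ties. In each case the chosen edges form a tree. In the second case the tree paths from $v_1$ are geodesics, and $T(v_1,y)\ge T(v_1,v_{t+1})$ for all $y\notin V_t$.

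For $p>p_c$, let $\sigma(p)=\min\{t:v_t\in\cC_p\}$, and let $H(p)$ be the union of the $p$-clusters of the vertices $v_t$ with $t<\sigma(p)$.

\begin{lem}\label{lem:hazard}
For any growth process, with probability at least $1-2e^{-\ell}$ we have $\sigma(p)<\infty$ and $\Capa(H(p))\le16\ell(p-p_c)^{-2}$.
\end{lem}

\begin{proof}
Put $p'=(p+p_c)/2$. We build a union $V$ of $p'$-clusters, starting from $V=\emptyset$. If $\partial V$ has an untested edge $e$, we \emph{test} it: we reveal its label, and add $K_{p'}(e^+)$ to $V$ if $e$ is $p$-open. If there is no untested edge, we reveal the labels inside $V$. This determines the first $v_t\notin V$, and we add $K_{p'}(v_t)$. We stop if an infinite cluster is added. At every stage, the untested edges of $\partial V$ have independent labels uniform on $(p',1)$, and the edges not touching $V$ are unconditioned.

Let $\gamma_i$ be the indicator that step $i$ is a test which adds an infinite cluster. If step $i$ tests $e$, then $\bar\gamma_i\ge(p-p')\theta_{p'}^V(e^+)$.

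Suppose that \eqref{eq:mart} holds and $t<\sigma(p)$. At some moment $V$ is the union of the $p$-clusters of $v_1,\dots,v_t$ and no untested edge remains. All $\gamma_i$ up to that moment are zero, and each edge of $\partial V$ was tested when the current set was a subset of $V$. By Lemma~\ref{lem:exit},
\[
2\ell\ge(p-p')\sum_{e\in\partial V}\theta_{p'}^V(e^+)\ge\frac{(p-p_c)^2}{8}\Capa(V).
\]
Since $|V|\ge t$, this and \eqref{eq:caplow} also bound $t$.
\end{proof}

\subsection{Bounds for near-critical clusters}\label{sec:clusters}

Let $S_\xi=\{y:|K_{p_\xi}(y)|\ge\xi^4\}$. For a constant $\delta>0$ chosen below, call a $q_\xi$-cluster \emph{small} if it has fewer than $\delta\xi^4$ vertices, and \emph{large} otherwise. A \emph{$\xi$-chain} is a sequence of distinct $q_\xi$-clusters together with $p_\xi$-open edges, its \emph{links}, joining consecutive clusters.

\begin{lem}\label{lem:good}
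There is $\delta>0$ such that w.o.p.\ the following hold for all scales $\xi$.
\begin{enumerate}
\item[(G1)] $|S_\xi\cap B(x,r)|\le\ell(r^{2d/3}+\xi^{-2}r^d)$ for $x\in\Lambda$ and integers $1\le r\le\xi$.
\item[(G2)] Every $q_\xi$-cluster meeting $\Lambda$ has diameter at most $\ell\xi$, and diameter at most $\ell\xi^2$ in its own graph metric.
\item[(G3)] Every $p_\xi$-open path that starts in $\Lambda$ and has at most $\xi^2$ edges has diameter at most $\ell\xi$.
\item[(G4)] A $\xi$-chain whose first cluster meets $\Lambda$ has fewer than $\ell$ clusters, provided that its clusters are all small or that its links all lie in a box $B(x,\delta\xi)$ with $x\in\Lambda$.
\item[(G5)] For invasion and Dijkstra's algorithm from any vertex of $\Lambda$, we have $\sigma(p_\xi)<\infty$ and $\Capa(H(p_\xi))\le16\ell\xi^4$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat one scale and one location. Write $p=p_\xi$ and $q=q_\xi$.

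For (G1) we use the tree-cutting idea of Hutchcroft \cite{H21}. Let $B=B(x,r)$ and $m=\lceil C_1(r^{2d/3}+\xi^{-2}r^d)\rceil$. Let $E$ be the increasing event that at least $m$ vertices of $B$ lie in $p$-clusters of size at least $\min(m,\xi^4)$. By \eqref{eq:vol} and Markov's inequality, $\PP(E)\le Cr^d(m^{-1/2}+\xi^{-2})/m\le1/2$ if $C_1$ is large.

Suppose that a cluster has $M\ge m$ vertices in $B$. Take a finite rooted open tree containing them, and repeatedly remove a minimal descendant subtree with at least $m$ vertices of $B$. Each removed subtree has at most $2dm$ such vertices, so we obtain at least $M/((2d+1)m)$ disjoint witnesses for $E$. The remaining clusters in $S_\xi$ can be grouped into witnesses having between $m$ and $2m$ vertices in $B$, with fewer than $m$ vertices left over. Thus $E$ occurs disjointly at least $|S_\xi\cap B|/((2d+1)m)-1$ times, and BK gives (G1).

The first part of (G2) follows from \eqref{eq:sub}. For the second we argue as in \cite{KN09}. Let $f(m)$ be the supremum, over subgraphs of $\Z^d$ and vertices $v$, of the probability that the $q$-cluster of $v$ contains a vertex at graph distance $m$ from $v$. In any subgraph there is $1\le k\le m_0=\lceil2\chi_q\rceil$ for which the sphere of radius $k$ in the cluster has mean size at most $1/2$. Revealing the edges that touch the ball of radius $k-1$ and summing over this sphere shows that $f(m+m_0)\le f(m)/2$. Since $m_0\le C\xi^2$, the claim follows.

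For (G3), condition on the $p$-open edges. A given $p$-open path with at most $\xi^2$ edges is then $q$-open with probability at least $(q/p)^{\xi^2}\ge c$. So (G3) follows from the bound for (G2).

For (G4), reveal the clusters of a chain in order. Each edge from the current cluster to an unexplored vertex is $p$-open with conditional probability at most $C\xi^{-2}$, and the next cluster is dominated by an unconditioned $q$-cluster. The mean number of edges available for the following link is at most $2d\,\EE\min(|K_q(0)|,\delta\xi^4)\le C\sqrt\delta\,\xi^2$ in the first case, by \eqref{eq:vol}. In the second case it is at most $C\delta^2\xi^2$, by \eqref{eq:tau}. For small $\delta$, the expected number of such chains with $k$ clusters from a given vertex is therefore at most $2^{1-k}$.

Finally, (G5) is Lemma~\ref{lem:hazard}.
\end{proof}

Let $\mathcal G$ be the event in Lemma~\ref{lem:good}. Summing (G1) over dyadic $r\le\xi$, and using $2d/3<d-2$, we see that on $\mathcal G$ any $W\subset S_\xi$ satisfies
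\begin{equation}\label{eq:pot}
\sup_x\sum_{a\in W}\tau(a,x)\le C(\ell+|W|\xi^{2-d}),\qquad\text{so}\qquad\Capa(W)\ge c\min(|W|/\ell,\xi^{d-2}).
\end{equation}
Covering by boxes of radius $\xi$ also gives
\begin{equation}\label{eq:dens}
|S_\xi\cap B(x,R)|\le C\ell\xi^{-2}R^d\qquad\text{for }R\ge\xi.
\end{equation}

\begin{lem}\label{lem:seg}
Suppose that $\mathcal G$ occurs, and let $\pi$ be a self-avoiding $p_\xi$-open path. Assume that either
\begin{enumerate}
\item[(a)] $\pi$ lies in a union $H$ of $q_\xi$-clusters with $\Capa(H)\le\ell^2\xi^4$, or
\item[(b)] $\diam\pi\le\delta\xi$.
\end{enumerate}
Then $\diam\pi\le\ell^C\xi$. Moreover, the endpoints of $\pi$ are joined by a path $\pi'$ with at most $\ell^C\xi^2$ edges, all of which are $q_\xi$-open except for at most $\ell^C$ distinct edges of $\pi$. In particular,
\[
T(\pi')\le\min\big(T(\pi),\ell^CF^{-1}(p_\xi)\big).
\]
\end{lem}

\begin{proof}
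Erase loops from the sequence of $q_\xi$-clusters visited by $\pi$. This gives a $\xi$-chain between its endpoints whose links belong to $\pi$. By (G2), it suffices to show that the chain has at most $\ell^C$ clusters; the diameter bound follows by applying this to subpaths. In case (b), this is (G4).

In case (a), let $W\subset H$ be the union of the clusters in the chain. We claim that $|W|\le\ell^C\xi^4$. The set $W$ is $p_\xi$-connected, so if $|W|\ge\xi^4$ then $W\subset S_\xi$. By \eqref{eq:pot}, either $|W|\le C\ell^3\xi^4$ or $\xi\le C\ell^2$. In the latter case, $|W|\le\ell^C$ by \eqref{eq:caplow}. This proves the claim. The chain therefore has at most $\ell^C$ large clusters, and by (G4) each run of small ones has length less than $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}\label{sec:sum}

Work on $\mathcal G$ and run Dijkstra's algorithm from $x$. Write $\sigma_\xi=\sigma(p_\xi)$ and $s_\xi=s_\xi(x)$. Then $s_\xi=T(x,v_{\sigma_\xi})$ and $D_\xi(x)\subset\{v_t:t<\sigma_\xi\}$. By (G5) and \eqref{eq:caplow}, $\sigma_\xi\le C(\ell\xi^4)^2$.

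We first show that if $\xi$ and $2\xi$ are scales, then
\begin{equation}\label{eq:descent}
s_{2\xi}-s_\xi\le\ell^CF^{-1}(p_\xi).
\end{equation}
Run invasion from $v_{\sigma_\xi}$. It uses only $p_\xi$-open edges, since it starts in $\cC_{p_\xi}$. Consider the tree path to the first invaded vertex of $\cC_{p_{2\xi}}$. Apart from its last vertex, this path lies in the set $H(p_{2\xi})$ of the invasion. That set is a union of $q_\xi$-clusters with capacity at most $256\ell\xi^4$. So Lemma~\ref{lem:seg}(a) gives \eqref{eq:descent}.

Now let $t\le\sigma_\xi$, and consider the geodesic from $x$ to $v_t$ in Dijkstra's tree. The indices of its vertices increase along it. At most $C\ell^2$ of them are smaller than $\sigma_{\xi_0}$. For a scale $\xi'<\xi$, those in $[\sigma_{\xi'},\sigma_{2\xi'})$ form a subpath with passage time at most $s_{2\xi'}-s_{\xi'}$. By \eqref{eq:descent}, this subpath has at most $\ell^C$ edges that are $p_{\xi'}$-closed.

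Removing those edges leaves $p_{\xi'}$-open segments inside the set $H(p_{2\xi'})$ of Dijkstra's algorithm. By Lemma~\ref{lem:seg}(a), each segment has diameter at most $\ell^C\xi'$, and can be replaced by a path with at most $\ell^C\xi'^2$ edges and no larger passage time. Summing over $\xi'$ proves items 1 and 2. Item 3 follows by summing \eqref{eq:descent}, since there are fewer than $\ell$ scales. \qed

\section{Connection estimate}\label{sec:connect}

For a scale $\xi$, let $\zeta=\zeta(\xi)$ be the power of two in $[\xi/\ell^2,2\xi/\ell^2)$.

\begin{thm}\label{thm:connect}
For each $A'>0$ there is $C$ such that w.o.p.\ the following holds for all scales $\xi\ge\ell^C$. Any two vertices $u,v\in\cC_{p_\xi}\cap B(e^{\ell^{1/3}})$ with $|u-v|\le\ell^{A'}\xi$ are joined by a $p_{\zeta/2}$-open path with at most $\ell^4$ edges of nonzero weight.
\end{thm}

In this section constants may depend on $A'$, and $\xi$ is at least a sufficiently large power of $\ell$. Let $G_k(y)$ be the set of vertices reachable from $y$ by a $p_\zeta$-open path with at most $k$ edges that are $q_\xi$-closed. By (G2), $G_k(y)\subset B(y,(k+1)(\ell\xi+1))$. We show first that these sets become large, and then that two large ones are joined after sprinkling.

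\subsection{Growth of the reachable set}

\begin{lem}\label{lem:grow}
W.o.p., every $u\in\cC_{p_\xi}\cap B(e^{\ell^{1/3}})$ satisfies $|G_{2\ell^3}(u)|\ge\zeta^{d-2}$.
\end{lem}

\begin{proof}
There is an infinite $\xi$-chain starting at $K_{q_\xi}(u)$, and by (G4) one of its first $\ell$ clusters is large. So it suffices to show that w.o.p.\ $|G_{\ell^3}(y)|\ge\zeta^{d-2}$ whenever $K_{q_\xi}(y)$ is large.

Fix $y$. Write $G_k=G_k(y)$, $q=q_\xi$, $\eta=\zeta^{-2}$ and $m=\ell\xi^4$. Start from $V=G_0$. In round $k\ge1$, test in turn the untested edges $e\in\partial V$ with $e^-\in G_{k-1}$, adding $K_q(e^+)$ to $V$ whenever $e$ is $p_\zeta$-open. After round $k$ we have $V=G_k$.

For each test, let $\gamma_i=\min(|K|,m)/m$, where $K$ is the added cluster, or $\gamma_i=0$ if none is added. By \eqref{eq:sub}, $\EE(|K_q(0)|-m)_+\le1$. A test of $e$ therefore has $\bar\gamma_i\ge\eta(\chi_q^V(e^+)-1)/m$. After round $k$, all but at most $2d|G_k\setminus G_{k-1}|$ edges of $\partial G_k$ have been tested. By Lemma~\ref{lem:exit} and \eqref{eq:mart}, w.o.p.\ for all $k\ge1$,
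\[
\frac\eta m\Big(\chi_q\Capa(G_k)-(2d+1)|G_k|-2d\chi_q|G_k\setminus G_{k-1}|\Big)\le\frac{2|G_k|}m+2\ell.
\]
We have $\eta\chi_q\ge c\ell^4$. If $G_0$ is large, then also $\ell m\le C\ell^2|G_k|$. Hence
\[
\Capa(G_k)\le2d|G_k\setminus G_{k-1}|+C\ell^{-2}|G_k|.
\]
The set $G_k$ is $p_\zeta$-connected and has at least $\delta\xi^4\ge\zeta^4$ vertices, so it lies in $S_\zeta$. As long as $|G_k|\le\zeta^{d-2}$, \eqref{eq:pot} gives $\Capa(G_k)\ge c|G_k|/\ell$, and so $|G_k|\ge(1+c/\ell)|G_{k-1}|$. This cannot continue for $\ell^3$ rounds, because $(1+c/\ell)^{\ell^3}>\zeta^{d-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:connect}}

Fix $\xi,u,v$, and put $V=G_{2\ell^3}(u)$, $Z=G_{2\ell^3}(v)$ and $R=\ell^{A'+5}\xi$. If $V$ and $Z$ intersect, we are done. If $u,v\in\cC_{p_\xi}$, then on $\mathcal G$ and the event of Lemma~\ref{lem:grow}, both sets lie in $S_\zeta\cap B(u,R)$. By \eqref{eq:pot} and \eqref{eq:dens}, there is $\kappa=\ell^C$ such that
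\begin{equation}\label{eq:VZ}
V,Z\subset B(u,R),\qquad\zeta^{d-2}\le|V|,|Z|\le\kappa\xi^{d-2},\qquad\sup_x\sum_{a\in V\cup Z}\tau(a,x)\le\kappa.
\end{equation}

Condition on $V$, on $Z$, and on the $q_\xi$- and $p_\zeta$-states of the edges touching them. Assume only that $V$ and $Z$ are disjoint and satisfy \eqref{eq:VZ}. The other edges are unconditioned. The edges of $\partial V\cup\partial Z$ are independently $p_{\zeta/2}$-open, each with probability at least $\zeta^{-2}$. Using extra randomness, we may \emph{mark} them independently with probability exactly $\eta\le\zeta^{-2}$, so that marked edges are $p_{\zeta/2}$-open. We choose $\eta$ below. It suffices to show that w.o.p.\ $V$ is joined to $Z$ by a $p_c$-open path together with at most two marked edges, since $4\ell^3+2\le\ell^4$.

Let $q=p_c-c_1R^{-2}$. For a finite $W\supset V$ disjoint from $Z$, let $b(W)$ be the number of edges between $W$ and $Z$, and let
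\[
\phi_W(z)=\sum_{f\in\partial Z}\tau_q^{W\cup Z}(z,f^+)\le C\kappa.
\]
Every path from $a\in V$ to $a'\in Z$ has a subpath from $W$ to $Z$ with no interior vertex in $W\cup Z$. Apply BK to this decomposition in unconditioned percolation, and sum over $a$ and $a'$. By \eqref{eq:tauq} and \eqref{eq:VZ},
\[
c|V||Z|R^{2-d}\le\kappa^2\Big(\sum_{e\in\partial W}\phi_W(e^+)+b(W)\Big).
\]
So there is $\Phi=\ell^{-C}\xi^{d-2}$ such that, for every such $W$,
\begin{equation}\label{eq:flux}
\Phi\le\sum_{e\in\partial V}\phi_W(e^+)+C\kappa|W\setminus V|+b(W).
\end{equation}

We now construct $W$. Start from $W=V$ and go through the edges $e\in\partial V$ in a fixed order. If $e^+\notin W\cup Z$, test whether $e$ is marked. If it is, add to $W$ the $q$-cluster of $e^+$ off $W\cup Z$. From now on $W$ denotes the final set.

Let $m=\ell R^4$. By \eqref{eq:sub}, w.o.p.\ every added cluster has at most $m$ vertices. Apply the second inequality in \eqref{eq:mart} to the sizes of the added clusters, truncated at $m$ and divided by $m$. W.o.p.,
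\[
|W\setminus V|\le2\eta|\partial V|\chi_q+\ell m\le\ell^C(\eta\xi^d+\xi^4).
\]
Take $\eta=\ell^{-C'}\xi^{-2}$ with $C'$ large. Then the middle term in \eqref{eq:flux} is at most $\Phi/2$.

Next apply the first inequality in \eqref{eq:mart} to the number of edges from each added cluster to $Z$, truncated at $2dm$ and divided by $2dm$. By \eqref{eq:sub}, the truncation lowers the mean number of such edges by at most $e^{-c\ell}\le1/|\partial V|$. Every $e\in\partial V$ with $\phi_W(e^+)>0$ was tested when the current set was a subset of $W$. Hence w.o.p.
\[
\eta\Big(\sum_{e\in\partial V}\phi_W(e^+)-1\Big)\le2b(W)+4d\ell m.
\]
Combining this with \eqref{eq:flux}, and using $d-4>4$, we obtain
\[
3b(W)\ge\eta\Phi/2-1-4d\ell m\ge\ell^{-C}\xi^{d-4}.
\]
The marks of the edges between $W$ and $Z$ have not been examined. The probability that none of them is marked is at most $\exp(-\ell^{-C}\xi^{d-6})\le e^{-\ell}$. A marked one completes the required path, and a union bound over $\xi,u,v$ finishes the proof. \qed

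\section{Length bounds: proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume that $\lambda$ is large. Put $\ell=\lceil\lambda^5\rceil$, so that $\ell^Cn\le e^{\ell^{1/4}}$ for any fixed $C$. Work on $\mathcal G$ and on the events of Theorem~\ref{thm:ball} and of Theorem~\ref{thm:connect} with $A'=A+2$. Their intersection has probability at least $1-Ce^{-\lambda}$.

Let $x,y\in B(n)$, and let $\xi\ge\ell^C$ be a scale with $|x-y|\le\ell^{A+1}\xi$. Joining the two vertices supplied by item 1 of Theorem~\ref{thm:ball} gives
\begin{equation}\label{eq:compete}
T(x,y)\le s_\xi(x)+s_\xi(y)+\ell^4F^{-1}(p_{\zeta/2}).
\end{equation}
Consider a geodesic from $x$ to $y$, and a subpath of it that begins outside $D_\xi(x)$ and ends outside $D_\xi(y)$. The parts before and after this subpath cost at least $s_\xi(x)$ and $s_\xi(y)$. Therefore
\begin{equation}\label{eq:few}
\text{any such subpath has at most $\ell^4$ edges that are $p_{\zeta/2}$-closed.}
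\end{equation}

\medskip\noindent\emph{The lower bound.} Let $\Gamma$ be a geodesic from $x$ to $y$, and put $r=|x-y|$. We may assume that $r\ge\ell^C$ for a large $C$, since otherwise the bound is trivial. Choose $\xi$ with $r/16<\ell^A\xi\le r/8$. By Theorem~\ref{thm:ball}, \eqref{eq:few} applies to the part of $\Gamma$ between its first exits from $B(x,r/8)$ and from $B(x,r/2)$. This part therefore contains a $p_{\zeta/2}$-open segment of diameter at least $r/\ell^5$.

Let $\xi'$ be the largest scale with $\xi'\le\zeta/2$ and $\ell\xi'<r/\ell^5$. Then $\xi'\ge r/\ell^C$, and the segment is $p_{\xi'}$-open. By (G3), it has more than $\xi'^2\ge r^2/\ell^C$ edges.

\medskip\noindent\emph{The upper bound.} Let $\Gamma$ be a geodesic from $x$ to $y$ of diameter $r\in[1,2n]$. Choose $\xi\in[\ell^Cr,2\ell^Cr)$, with $C$ so large that \eqref{eq:few} holds and $r\le\delta\zeta/2$. The vertices of $\Gamma$ in $D_\xi(x)$ form an initial segment, and those in $D_\xi(y)$ form a terminal segment. If these share a vertex, concatenate the two geodesics to that vertex given by item 2 of Theorem~\ref{thm:ball}.

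Otherwise, replace the initial and terminal segments by such geodesics. By \eqref{eq:few}, the remaining vertices split into at most $\ell^4+1$ segments that are $p_{\zeta/2}$-open. Each has diameter at most $\delta\zeta/2$, so we can replace it using Lemma~\ref{lem:seg}(b). In both cases we obtain a path from $x$ to $y$ with passage time at most $T(\Gamma)$ and at most $\ell^Cr^2$ edges. Erasing its loops gives a geodesic. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For item 1, take $n=|x|$ and let $\lambda$ be a small power of $|x|$. For the other items, take $\lambda=2\log n$ and use the Borel--Cantelli lemma. An optimal path in $B(n)$ from $0$ to $\{y:|y|=n\}$ is a geodesic to its endpoint $y$, and has diameter at most $2n$. Conversely, any geodesic from $0$ to this $y$ is optimal for reaching that set. Both bounds in item 2 now follow from Theorem~\ref{thm:main}. These endpoints $y$ show that the limit inferior in item 3 is at most $2$, and item 1 shows that it is at least $2$.
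\end{proof}

\section{Bernoulli weights: proof of Theorem~\ref{thm:bern}}\label{sec:bern}

In this section the weights are $0$ and $1$, and ``open'' means $p_c$-open. Passage-time balls are finite, so geodesics exist. Put $n=|x|$ and $\ell=\lceil\log^5n\rceil$. By Theorem~\ref{thm:main}, it suffices to show that for each $\epsilon>0$, with probability tending to one, some geodesic from $0$ to $x$ lies in $B(n^{1+\epsilon})$.

For finite $V$, let $V^+$ be $V$ together with its neighbors. Define a second capacity by
\[
\frac1{\capa(V)}=\min_\mu\sum_{y,z}\mu(y)\mu(z)g(y-z),
\]
where $\mu$ ranges over probability measures on $V$. It is increasing in $V$, is at most $|V|$, and has order $\rho^{d-4}$ for a box of radius $\rho$. Its relevance to hitting probabilities of critical clusters was shown in \cite{ASS}. The layer-by-layer argument below is similar in spirit to that of R\'ath and Sapozhnikov for random interlacements \cite{RS}.

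\subsection{Joining two sets by a given number of clusters}

\begin{lem}\label{lem:layers}
Let $m\ge1$ and $\rho\ge1$. Let $B_0,\dots,B_m$ be boxes of radius $\rho$ such that consecutive centers are at distance between $3\rho$ and $6\rho$. Let $V\subset B_0$ and $Z\subset B_m$ be nonempty, and put $q=p_c-c_1\rho^{-2}$ and
\[
\varepsilon=\frac{\rho^2}{\capa(V)}+\frac{\rho^2}{\capa(Z)}+\frac{\rho^{d-2m}}{\capa(V)\capa(Z)}.
\]
With probability at least $1-C_m\varepsilon$, some path from $V$ to $Z$ has at most $m-1$ edges that are $q$-closed.
\end{lem}

\begin{proof}
Assume $\varepsilon\le1$. Let $U_1$ be the union of the $q$-clusters meeting $V$, and let $U_{i+1}$ be the union of those meeting $U_i^+$. We want $U_m$ to meet $Z$. Given $U_1,\dots,U_i$, the edges not touching $U_i$ are unconditioned. Those touching $U_i$ lie inside $U_i^+$ and do not affect $U_{i+1}$. So we may generate the sets $U_i$ from independent configurations, whose connections we denote by $\leftrightarrow_i$.

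Let $\mu_0$ and $\mu_m$ be the optimal measures on $V$ and $Z$, and let $\mu_i$ be uniform on $B_i$ for $0<i<m$. It suffices to bound $\PP(X=0)$, where
\[
X=\sum_{y_0,\dots,y_m}\prod_{i=0}^m\mu_i(y_i)\prod_{i=1}^m\mathbf 1\{y_{i-1}\leftrightarrow_iy_i\}.
\]
By \eqref{eq:tauq}, $\EE X\ge(c\rho^{2-d})^m$. We claim that for $y,y'\in B_{i-1}$ and $z,z'\in B_i$,
\begin{equation}\label{eq:four}
\PP(y\leftrightarrow_iz,\ y'\leftrightarrow_iz')\le\tau_q(y,z)\tau_q(y',z')+C\rho^{2-d}g(y-y')g(z-z').
\end{equation}
The first term covers the case of distinct clusters, by BK. If all four points are connected, the tree-graph inequality \cite{AN} gives three diagrams, one for each pairing of the points. We bound each by two applications of \eqref{eq:three}. The pairing $\{y,y'\},\{z,z'\}$ gives the last term of \eqref{eq:four}. Each of the other two gives at most $C\rho^{6-2d}(g(y-y')+g(z-z'))$. This is no larger, up to a constant, because $g(y-y')$ and $g(z-z')$ are at least $c\rho^{4-d}$.

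Let $g_i=g(Y_i-Y_i')$, where all the $Y_i,Y_i'$ are independent and $Y_i,Y_i'$ have law $\mu_i$. Expanding the product of the bounds \eqref{eq:four} gives
\[
\frac{\operatorname{Var}X}{(\EE X)^2}\le C_m\sum_{\emptyset\ne I\subset\{1,\dots,m\}}\EE\prod_{i\in I}\rho^{d-2}g_{i-1}g_i.
\]
Each expectation factors over the maximal intervals of $I$. For $0<i<m$ we have $\EE g_i\le C\rho^{4-d}$ and $\EE g_i^2\le C\rho^{-d}$, the latter because $g^2$ is summable. An interval $\{i+1,\dots,i+k\}$ thus contributes at most $C_m\rho^{d-2k}\,\EE g_i\,\EE g_{i+k}$. Since $\EE g_0=1/\capa(V)$ and $\EE g_m=1/\capa(Z)$, this is at most $C_m\varepsilon$ in every case. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{The size of passage-time balls}

Let $A_k=\{y:T(0,y)\le k\}$ and $r_k=\max_{y\in A_k}\langle y\rangle$.

\begin{lem}\label{lem:balls}
Let $\beta>0$. With probability tending to one as $n\to\infty$, we have $r_0\le n^\beta$ and, for every $k$ with $r_k\le n^2$,
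\[
|A_k|\le n^\beta r_k^4,\qquad\capa(A_k)\ge n^{-\beta}r_k^4,\qquad n^{-\beta}r_k^2\le r_{k+1}\le n^\beta r_k^2.
\]
\end{lem}

\begin{proof}
Three facts hold w.o.p. First, by \eqref{eq:compete} and item 3 of Theorem~\ref{thm:ball}, $T(0,y)\le\ell^C$ for all $|y|\le n^3$. So only indices $k\le\ell^C$ are relevant. Second, every open cluster $K\subset B(n^C)$ satisfies $\diam K\le\ell^C|K|^{1/4}$. To see this, apply (G2) and (G4) at the least scale with $\delta\xi^4>|K|$. Third, \eqref{eq:aiz} gives $\sum_{z\in K}g(y-z)\le C\ell$ for all $y\in K$, so $\capa(K)\ge c|K|/\ell$.

Let $M_k$ be the largest size of an open cluster in $A_k$. Each vertex of $A_k$ is reached from $0$ through at most $k+1$ clusters of $A_k$. Hence, for the relevant $k$ and their successors, provided $M_k\le n^C$,
\begin{equation}\label{eq:rk}
r_k\le\ell^CM_k^{1/4}\qquad\text{and}\qquad\capa(A_k)\ge\ell^{-C}r_k^4.
\end{equation}

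Put $\lambda=n^\alpha$, with $\alpha>0$ small. As in the previous proof, given $A_k$, the set $A_{k+1}$ has the law of the union of the clusters meeting $A_k^+$ in an independent configuration. If $r_k\le n^2$, the following hold with conditional probability at least $1-C\ell/\lambda$.
\begin{enumerate}
\item[(a)] $M_{k+1}\le\lambda^2|A_k|^2$. This uses \eqref{eq:vol} for the new clusters, which are the clusters off $A_k$ of the vertices of $A_k^+\setminus A_k$.
\item[(b)] $|A_{k+1}\cap B(r)|\le\lambda|A_k|r^2$ for all powers of two $r\le n^C$. This uses \eqref{eq:tau} and Markov's inequality.
\item[(c)] $r_{k+1}\ge\rho:=(\capa(A_k)/\lambda)^{1/2}$, provided $\rho\ge r_k$. This is Lemma~\ref{lem:layers} with $m=1$, $V=A_k$ and $Z=B_1$.
\end{enumerate}
By a union bound we may assume (a)--(c) for all relevant $k$, and also $|A_0|\le\lambda^2$. In particular $r_0\le\lambda$.

Combining these with \eqref{eq:rk} gives
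\[
r_k^2/\lambda\le r_{k+1}\le\lambda|A_k|^{1/2},\qquad|A_{k+1}|\le4\lambda|A_k|r_{k+1}^2.
\]
(The lower bound on $r_{k+1}$ is trivial if $r_k<\lambda$.) So the ratio $Q_k=|A_k|/r_k^4$ satisfies $Q_{k+1}\le4\lambda^3Q_k$. As long as $r_k\le\lambda^2$, we have $Q_k\le C\lambda^{2d}$. After that, $r_k/\lambda$ at least squares at each step, so at most $C\log(1/\alpha)$ further indices have $r_k\le n^2$. Thus $Q_k\le n^{C\alpha\log(1/\alpha)}$ for all relevant $k$. Taking $\alpha$ small enough proves the lemma.
\end{proof}

\subsection{Confinement of a geodesic}

Fix a small $\beta>0$. We begin with a statement about deterministic sets. Let $n\le\rho\le n^2$ and $R=\rho n^{2\beta}$. Suppose that $V\subset B(\rho)$ satisfies
\begin{equation}\label{eq:reg}
\capa(V)\ge\rho^2n^{3\beta},\qquad|V|\le\min\big(n^{3\beta}\capa(V),\rho^4\big),
\end{equation}
and that $Z\subset B(\rho)$ does too. We claim that, with probability tending to one uniformly in these sets,
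\begin{equation}\label{eq:claim}
\text{some path of minimal passage time from $V$ to $Z$ lies in $B(2R)$.}
\end{equation}

Let $m$ be the least integer with $|V||Z|\rho^{2m-d}\ge n^{7\beta}$. Since $\rho^4\le|V||Z|\le\rho^8$ and $d\ge11$, we have $m\ge2$ and $2(m-1)\le d-4$. As $m\ge2$, we can apply Lemma~\ref{lem:layers} with $B_0=B_m=B(\rho)$, and $\varepsilon\le3n^{-\beta}$ by \eqref{eq:reg}. The $q$-clusters involved have diameter at most $\ell\rho$ w.o.p., by \eqref{eq:sub}. So with probability tending to one there is a path from $V$ to $Z$ inside $B(2R)$ with passage time at most $m-1$. If $T(V,Z)=m-1$, this proves \eqref{eq:claim}.

It remains to treat the case $T(V,Z)\le m-2$. Let $Y$ be the number of vertices outside $B(R)$ that lie on a self-avoiding path from $V$ to $Z$ with at most $m-2$ closed edges. Split such a path at its closed edges and at the vertex in question. By BK,
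\[
\EE Y\le C\sum_{a\in V,\,a'\in Z}\ \sum_{\substack{i,j\ge1\\ i+j\le m}}\ \sum_{z\notin B(R)}\tau^{*i}(a,z)\tau^{*j}(z,a')\le C|V||Z|R^{2m-d}.
\]
If a minimizing path leaves $B(2R)$, then w.o.p.\ $Y\ge\ell^{-C}R^2$, by item 1 of Theorem~\ref{thm:main}. By Markov's inequality and the minimality of $m$, the latter has probability at most
\[
\ell^C|V||Z|R^{2(m-1)-d}\le\ell^Cn^{7\beta}(R/\rho)^{-4}=\ell^Cn^{-\beta}.
\]
This proves \eqref{eq:claim}.

We now choose $V$ and $Z$ from the balls around the two endpoints. Let $A_k'$ and $r_k'$ be the balls around $x$ and their radii measured from $x$. For $i=1,2,3$, put
\[
\rho_i=n^{1+4i\beta},\qquad J_i=[\rho_i^{1/2}n^{-\beta},\rho_i^{1/2}n^\beta).
\]
These intervals are disjoint. On the event of Lemma~\ref{lem:balls} at both endpoints, each of the sequences $(r_k)$ and $(r_k')$ meets at most one of them. So for some $i$, neither sequence meets $J_i$.

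For a fixed $i$, put $\rho=\rho_i$. Let $k$ and $k'$ be the first indices at which $r_k$ and $r'_{k'}$ reach $\rho^{1/2}n^{-\beta}$, and set $V=A_k^+$ and $Z=(A'_{k'})^+$. If neither sequence meets $J_i$, then $r_k$ and $r'_{k'}$ lie in $[\rho^{1/2}n^\beta,\rho n^{-\beta}]$. By Lemma~\ref{lem:balls}, $V$ and $Z$ then lie in $B(\rho)$ and satisfy \eqref{eq:reg}.

The values of $A_k$ and $A'_{k'}$ are determined by the edges touching them. Each such edge has both endpoints in $V$ or both in $Z$, and so does not affect the event \eqref{eq:claim}. We may therefore apply the claim conditionally, for each of the three values of $i$. With probability tending to one, \eqref{eq:claim} holds for at least one $i$, with $V,Z\subset B(\rho_i)$.

If $T(0,x)\le k+k'+1$, every geodesic from $0$ to $x$ lies in $A_k\cup A'_{k'}$. Otherwise a geodesic enters $V\setminus A_k$ at time $k+1$, and its last vertex outside $A'_{k'}$ comes no earlier and lies in $Z$. Hence
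\[
T(0,x)\ge k+k'+2+T(V,Z).
\]
Every vertex of $V$ is reached from $0$ inside $V$ in time at most $k+1$, and similarly for $Z$. So the path in \eqref{eq:claim} extends to a geodesic from $0$ to $x$ inside $B(2R)$. Since $R\le n^{1+14\beta}$ and $\beta$ is arbitrary, Theorem~\ref{thm:bern} follows. \qed

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman. (1997). On the number of incipient spanning clusters. \emph{Nuclear Phys. B} {\bf 485}, 551--582.

\bibitem{AB} M. Aizenman and A. Burchard. (1999). H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} {\bf 99}, 419--453.

\bibitem{AN} M. Aizenman and C. M. Newman. (1984). Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} {\bf 36}, 107--143.

\bibitem{ASS} A. Asselah, B. Schapira, and P. Sousi. (2025). Capacity in high dimensional percolation. \emph{arXiv}:2509.21253.

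\bibitem{ADH} A. Auffinger, M. Damron, and J. Hanson. \emph{50 years of first-passage percolation}. University Lecture Series 68, Amer. Math. Soc., 2017.

\bibitem{BA} D. J. Barsky and M. Aizenman. (1991). Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} {\bf 19}, 1520--1536.

\bibitem{BHSS} E. Bates, D. Harper, X. Shen, and E. Sorensen. (2023). An upper bound on geodesic length in 2D critical first-passage percolation. \emph{arXiv}:2309.04454.

\bibitem{CHS} S. Chatterjee, J. Hanson, and P. Sosoe. (2023). Subcritical connectivity and some exact tail exponents in high dimensional percolation. \emph{Commun. Math. Phys.} {\bf 403}, 83--153.

\bibitem{DLW} M. Damron, W.-K. Lam, and X. Wang. (2017). Asymptotics for 2D critical first passage percolation. \emph{Ann. Probab.} {\bf 45}, 2941--2970.

\bibitem{DT} M. Damron and P. Tang. (2016). Superlinearity of geodesic length in 2D critical first-passage percolation. \emph{arXiv}:1610.02593.

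\bibitem{DMMY} I. Dankovi\'c, M. Markering, J. Miller, and Y. Yuan. (2026). The scaling limit of random walk and the intrinsic metric on planar critical percolation. \emph{arXiv}:2604.14122.

\bibitem{DCT} H. Duminil-Copin and V. Tassion. (2016). A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Commun. Math. Phys.} {\bf 343}, 725--745.

\bibitem{FH} R. Fitzner and R. van der Hofstad. (2017). Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} {\bf 22}, paper no. 43.

\bibitem{Grimmett} G. R. Grimmett. \emph{Percolation}. 2nd edition, Springer, 1999.

\bibitem{GHL} C. Gu, T. Hutchcroft, and X. Li. (2026). Diffusivity and metric exponents for slightly supercritical percolation in high dimensions. \emph{arXiv}:2611.30115.

\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. \emph{Proc. Internat. Res. Semin., Statist. Lab., Univ. California, Berkeley}, 61--110, Springer, 1965.

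\bibitem{Hara} T. Hara. (2008). Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} {\bf 36}, 530--593.

\bibitem{H21} T. Hutchcroft. (2021). Power-law bounds for critical long-range percolation below the upper-critical dimension. \emph{Probab. Theory Related Fields} {\bf 181}, 533--570.

\bibitem{H22} T. Hutchcroft. (2022). On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.} {\bf 189}, paper no. 6.

\bibitem{HMS} T. Hutchcroft, E. Michta, and G. Slade. (2023). High-dimensional near-critical percolation and the torus plateau. \emph{Ann. Probab.} {\bf 51}, 580--625.

\bibitem{Kesten} H. Kesten. Aspects of first passage percolation. \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, 125--264, Lecture Notes in Math. 1180, Springer, 1986.

\bibitem{KN09} G. Kozma and A. Nachmias. (2009). The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} {\bf 178}, 635--654.

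\bibitem{KN11} G. Kozma and A. Nachmias. (2011). Arm exponents in high dimensional percolation. \emph{J. Amer. Math. Soc.} {\bf 24}, 375--409.

\bibitem{RS} B. R\'ath and A. Sapozhnikov. (2012). Connectivity properties of random interlacement and intersection of random walks. \emph{ALEA} {\bf 9}, 67--83.

\bibitem{Zhang} Y. Zhang. (1995). Supercritical behaviors in first-passage percolation. \emph{Stoch. Proc. Appl.} {\bf 59}, 251--266.

\end{thebibliography}
\end{document}
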